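\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\Id{\mathrm{Id}}
\def\loc{\mathrm{loc}}
\def\e{\varepsilon}

\begin{document}

\title[Measurable conjugacies between cocycles with one exponent]
{Regularity of measurable conjugacies between linear cocycles with one Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
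Let $f$ be a volume-preserving partially hyperbolic diffeomorphism which is accessible and center bunched. We prove that a measurable conjugacy between two fiber bunched linear cocycles over $f$ is continuous if they have one Lyapunov exponent with respect to the volume. No block-triangular structure is needed, and for H\"older cocycles the conjugacy is H\"older on the whole manifold. If $Df$ grows subexponentially on the center bundle, we show that it suffices to assume fiber bunching of one cocycle. This gives a measurable Liv\v{s}ic theorem for arbitrary H\"older matrix cocycles over such $f$. The proof uses a large deviation estimate for the volume, which we derive from accessibility. Examples show that neither of the two remaining assumptions on the cocycle can be removed.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question in the cohomology of dynamical systems is whether a measurable solution of a cohomological equation has to be continuous. We study it for linear cocycles over a partially hyperbolic diffeomorphism $f$ of a compact connected manifold $\M$ with an invariant volume $\mu$.

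\begin{definition}
A {\em linear cocycle} $\A$ over $f$ on a vector bundle $\E$ is a continuous family of isomorphisms $\A_x:\E_x\to\E_{fx}$. Its iterates are denoted by $\A^n_x:\E_x\to\E_{f^nx}$, $n\in\Z$. A {\em measurable conjugacy} between $\A$ and a cocycle $\B$ on $\E'$ is a measurable family of isomorphisms $C(x):\E_x\to\E'_x$ with
$$\B_x=C(fx)\circ\A_x\circ C(x)^{-1}\quad\text{for $\mu$-a.e. }x.$$
We say that $\A$ has {\em one exponent} with respect to $\mu$ if its largest and smallest Lyapunov exponents $\lambda_+(\A,\mu)$ and $\lambda_-(\A,\mu)$ are equal.
\end{definition}

\begin{assumption}\label{PH}
Throughout, $f$ is a $C^2$ partially hyperbolic diffeomorphism which preserves the volume $\mu$ and is accessible and center bunched. Anosov diffeomorphisms are allowed.
\end{assumption}

For real-valued H\"older cocycles the question was answered by Wilkinson \cite{W}. For matrices the answer can be negative: Pollicott and Walkden \cite{PW} found discontinuous conjugacies between smooth cocycles with two exponents. Kalinin and Sadovskaya proved continuity when $\B$ is fiber bunched and $\A$ is uniformly quasiconformal \cite{KS16}. In \cite[Theorem 1.6]{KS23} they extended this to $\A$ which preserves a flag of su-$\beta$-H\"older subbundles and, after multiplication by one scalar function, is uniformly bounded on all the quotients. Such $\A$ is fiber bunched and has one exponent for {\em every} ergodic measure. Over an Anosov diffeomorphism, continuity is known if $\B$ is fiber bunched and $\A$ has one exponent at every periodic orbit \cite[Theorem 2.1]{KSW}.

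Our first theorem needs no flag and involves only the measure $\mu$. The terms are explained in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $\A$ and $\B$ be linear cocycles over $f$ with stable and unstable holonomies. Suppose that $\A$ has one exponent with respect to $\mu$, and let $C$ be a measurable conjugacy between $\A$ and $\B$. Then, after a change on a null set,
\begin{itemize}
\item[(i)] $C$ is a continuous conjugacy and intertwines the holonomies;
\item[(ii)] if $\A$ and $\B$ are su-$\beta$-H\"older and fiber bunched, $C$ is su-$\beta$-H\"older;
\item[(iii)] if $\A$ and $\B$ are $\beta$-H\"older and fiber bunched, $C$ is H\"older on $\M$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 1.6]{KS23}. They cover more cocycles even for Anosov $f$, for instance $\diag(a(x),1)$ with a H\"older function $a$ close to $1$ such that $\int\log a\,d\mu=0$ and $\log a$ is not a coboundary. Part (iii) gives the global H\"older continuity which is pointed out in \cite{KS23} as unknown. It comes with a possibly smaller exponent. For any number of Lyapunov exponents we get a necessary and sufficient condition.

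\begin{corollary}\label{several}
Let $\A$ and $\B$ be measurably conjugate cocycles over $f$ with stable and unstable holonomies. All measurable conjugacies between them are continuous if and only if the Oseledets splittings of $\A$ and $\B$ for $\mu$ are both continuous (in each case up to a change on a null set).
\end{corollary}

Next we ask whether $\B$ has to be fiber bunched by assumption. Over hyperbolic systems this is unnecessary if $\A$ is conformal, by Butler \cite{B}, or takes values in a Zimmer block, by DeWitt \cite{DW}. These results allow a wider class of measures, but they depend on periodic orbits and local product structure. We say that $f$ has {\em subexponential center} if for each $\delta>0$ there is $K_\delta$ such that
$$\|Df^n|_{E^c}\|\le K_\delta\, e^{\delta|n|}\quad\text{for all }n\in\Z .$$
This holds for Anosov diffeomorphisms, time-one maps of Anosov flows, their isometric extensions, and affine maps whose center eigenvalues have modulus one.

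\begin{theorem}\label{nobunch}
Suppose that $f$ has subexponential center. Let $\A$ and $\B$ be measurably conjugate $\beta$-H\"older cocycles, and let $\A$ have one exponent with respect to $\mu$.
\begin{itemize}
\item[(i)] For every ergodic $f$-invariant measure, $\A$ and $\B$ have the same Lyapunov exponents, counted with multiplicity.
\item[(ii)] If $\A$ is fiber bunched, then so is $\B$, and every measurable conjugacy between them agrees a.e. with a H\"older one.
\end{itemize}
\end{theorem}

The case $\A=\Id$ is a measurable Liv\v{s}ic theorem with no growth assumption.

\begin{corollary}
Suppose that $f$ has subexponential center and $C:\M\to GL(d,\R)$ is measurable. If $C(fx)C(x)^{-1}$ agrees a.e. with a H\"older function, then so does $C$.
\end{corollary}

Our substitute for periodic orbits is the following result. An invariant probability measure is {\em $u$-Gibbs} ({\em $s$-Gibbs}) if its conditional measures on unstable (stable) leaves are absolutely continuous. We write $S_ng=\sum_{j=0}^{n-1}g\circ f^j$.

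\begin{theorem}\label{LD}
If $f$ has subexponential center, then $\mu$ is the only measure which is both $u$-Gibbs and $s$-Gibbs. For every continuous $g:\M\to\R$ and $\e>0$ there are $K,c>0$ such that
$$\mu\big\{\,|n^{-1}S_ng-\textstyle\int g\,d\mu|>\e\,\big\}\le Ke^{-cn}\quad\text{for all }n\ge1.$$
\end{theorem}

Both assumptions on $\A$ in Theorem \ref{nobunch}(ii) are needed.

\begin{proposition}\label{examples}
There is a hyperbolic automorphism of $\T^2$, with an eigenvalue $\Lambda>1$, over which the following $GL(2,\R)$-valued cocycles exist for each $k\ge1$.
\begin{itemize}
\item[(i)] Two $C^k$ cocycles with one exponent for $\mu$ which are measurably but not continuously conjugate.
\item[(ii)] For each $\e>0$, a $C^k$ cocycle which is measurably conjugate to the constant cocycle $\diag(1,\Lambda^{-\e})$ but has different exponents at a fixed point.
\end{itemize}
\end{proposition}

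Example (ii) also shows that a measurable conjugacy to a constant cocycle need not be continuous. Thus one cannot omit the closeness of the cocycles in \cite[Theorem 1.5]{KS23}, or the assumption on periodic data in the corresponding global theorem of \cite{KS26}.

One case remains open. We do not know whether Theorem \ref{nobunch} holds for every $f$ as in Assumption \ref{PH}. Theorem \ref{main} and Corollary \ref{several} do hold in that generality.

The proofs build on several earlier ideas. The invariance principle of \cite{ASV} was applied to invariant subbundles in \cite{KS13}. For Theorem \ref{main}(i) we apply it to a line field made from $C$. Part (iii) adapts Wilkinson's argument for scalar cocycles \cite{W}. The use of non-uniform holonomies to prove fiber bunching goes back to \cite{B,DW}. To carry it out without periodic orbits, we move sets along $su$-paths using a linear version of the juliennes of Pugh--Shub and Burns--Wilkinson \cite{BW}.

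Section \ref{prelim} contains the background. Theorem \ref{main} and Corollary \ref{several} are proved in Section \ref{sections}, Theorem \ref{LD} in Section \ref{transport}, and Theorem \ref{nobunch} in Section \ref{proof nobunch}. The examples are in Section \ref{ex}.

\section{Preliminaries}\label{prelim}

The letters $K$ and $c$ denote large and small positive constants, which may change from line to line. We write $a\asymp b$ if $ca\le b\le Ka$, and we set $D=\dim\M$.

\subsection{Partially hyperbolic diffeomorphisms}
There are a $Df$-invariant splitting $T\M=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\neq0$, a smooth Riemannian metric, and continuous functions $\nu<1<\hat\nu$, $\gamma$, $\hat\gamma$ such that
$$\|Df v^s\|<\nu<\gamma<\|Dfv^c\|<\hat\gamma<\hat\nu<\|Dfv^u\|$$
for unit vectors $v^*\in E^*$. Center bunching means that $\hat\gamma/\gamma<\min(\nu^{-1},\hat\nu)$. We fix $\nu_0<1$ bounding $\nu$ and $\hat\nu^{-1}$ from above. The foliations $W^s$ and $W^u$ tangent to $E^s$ and $E^u$ are absolutely continuous, and $\mu$ is ergodic \cite{BW}. The three bundles and the two foliations are $\alpha$-H\"older for some $0<\alpha\le1$ \cite{PSW}.

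Local leaves $W^{s/u}_\loc(x)$ are closed leafwise balls of a small fixed radius. The radius plays no role in the estimates, and we allow it to double when a path is perturbed. A {\em leg} is a pair $(x,y)$ with $y\in W^s_\loc(x)$ or $y\in W^u_\loc(x)$. A {\em path} is a sequence $(x_0,\dots,x_\ell)$ in which consecutive points form legs. Accessibility means that any two points are joined by a path. H\"older continuity of the foliations gives the following.
\begin{itemize}
\item[(P)] If $(x_0,\dots,x_\ell)$ is a path and $x_0'$ is close to $x_0$, there is a path $(x'_0,\dots,x'_\ell)$ with legs of the same types such that $\dist(x_i,x_i')\le K_\ell\dist(x_0,x_0')^{\alpha^\ell}$.
\end{itemize}
There is $\ell$ such that any two points are joined by a path with $\ell$ legs. Indeed, the sets of points reached from a fixed point with $j$ legs are compact, increase with $j$, and cover $\M$. By the Baire theorem one of them has interior. By (P) and accessibility their interiors then cover $\M$, and compactness gives $\ell$.

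\subsection{Linear cocycles and holonomies}
We realize all vector bundles as subbundles of $\M\times\R^N$ and denote by $\Pi_x$ the orthogonal projection onto $\E_x$. A linear map between two fibers is regarded as an $N\times N$ matrix which vanishes on the orthogonal complement of its domain. The same convention applies to its inverse.

A function is {\em su-$\beta$-H\"older} if it is continuous on $\M$ and uniformly $\beta$-H\"older on local stable and unstable leaves. A cocycle is $\beta$-H\"older, or su-$\beta$-H\"older, if the functions $\Pi_x$ and $\A_x$ are. Such a cocycle is {\em fiber bunched} if there is $\theta<1$ such that for all $x\in\M$ and $n\ge1$
$$\|\A^n_x\|\,\|(\A_x^n)^{-1}\|\,(\nu^n_x)^\beta\le K\theta^n,\quad\text{where }\ \nu_x^n=\nu(x)\cdots\nu(f^{n-1}x),$$
and the same holds for the inverse cocycle with $\hat\nu^{-1}$ in place of $\nu$.

{\em Stable holonomies} for $\A$ are isomorphisms $H_{x,y}:\E_x\to\E_y$, $y\in W^s(x)$, such that
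\begin{itemize}
\item[(H1)] $H_{y,z}H_{x,y}=H_{x,z}$ and $\A_yH_{x,y}=H_{fx,fy}\A_x$;
\item[(H2)] $H_{x,y}$ is continuous in $(x,y)$ for $y\in W^s_\loc(x)$.
\end{itemize}
Unstable holonomies are defined in the same way. A conjugacy {\em intertwines} the holonomies if $C(y)=H^\B_{x,y}\,C(x)\,H^\A_{y,x}$ for every leg $(x,y)$.

For an su-$\beta$-H\"older cocycle and $y\in W^s_\loc(x)$ we put $H^n_{x,y}=(\A^n_y)^{-1}\A^n_x$. Since
$H^{n+1}_{x,y}-H^n_{x,y}=(\A^n_y)^{-1}(\A_{f^ny}^{-1}-\A_{f^nx}^{-1})\A^{n+1}_x$, we have
\begin{equation}\label{tele}
\|H^{n+1}_{x,y}-H^n_{x,y}\|\le K\,\|(\A^n_y)^{-1}\|\,\|\A^n_x\|\,\dist(f^nx,f^ny)^\beta .
\end{equation}
If $\A$ is fiber bunched, then $H_{x,y}=\lim H^n_{x,y}$ exists, satisfies (H1) and (H2), and
\begin{equation}\label{H4}
\|H_{x,y}-\Pi_x\|\le K\dist(x,y)^\beta ,
\end{equation}
see \cite{ASV,KS13} and \cite[Section 2]{KS23}. We always use these holonomies for fiber bunched cocycles.

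Suppose that $\A$ is fiber bunched and $\beta$-H\"older. Then there is $\alpha'>0$ such that for legs $(x,y)$ and $(x',y')$ of the same type
\begin{equation}\label{Hol}
\|H_{x,y}-H_{x',y'}\|\le K\big(\dist(x,x')+\dist(y,y')\big)^{\alpha'}.
\end{equation}
Indeed, (H1) and (H2) give $\|(\A^n_y)^{-1}\|\le K\|(\A^n_x)^{-1}\|$, so $\|H-H^n\|\le K\theta^n$ by \eqref{tele}. The $\beta$-H\"older constant of $H^n$ is at most $K^n$. It remains to take $n$ to be a small multiple of $-\log(\dist(x,x')+\dist(y,y'))$.

\subsection{The invariance principle}
We use two forms of it. In both, a {\em lift} of $\mu$ is a probability measure on the projectivized bundle which projects to $\mu$ and is invariant under the cocycle.

\begin{theorem}\cite[Theorem C]{ASV}\label{ASV}
Let $\F$ be a linear cocycle over $f$ with stable and unstable holonomies and with one exponent for $\mu$. Then every lift of $\mu$ has a disintegration $\{m_x\}_{x\in\M}$ which is weak$^*$ continuous in $x$ and invariant under the holonomies.
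\end{theorem}

\begin{theorem}\cite{L}, \cite[Theorem B]{AV}\label{Led}
Let $\mathfrak B$ be a $\sigma$-algebra such that $f^{-1}\mathfrak B\subset\mathfrak B$ and the $\sigma$-algebras $f^n\mathfrak B$ generate the Borel one, mod $0$. Let $\G:\M\to GL(d,\R)$ be $\mathfrak B$-measurable, with $\log\|\G^{\pm1}\|\in L^1(\mu)$ and with one exponent for $\mu$. Then the disintegration of every lift of $\mu$ is $\mathfrak B$-measurable mod $0$.
\end{theorem}

\section{Invariant sections and proof of Theorem \ref{main}}\label{sections}

\subsection{Regularity of invariant sections}
A section $\sigma$ is {\em $\F$-invariant} if $\F_x\sigma(x)=\sigma(fx)$. It is {\em holonomy invariant} if $H_{x,y}\sigma(x)=\sigma(y)$ for every leg $(x,y)$.

\begin{proposition}\label{cont}
Let $\F$ be a cocycle on $\E$ with stable and unstable holonomies whose exponents for $\mu$ are all zero. Then every measurable $\F$-invariant section agrees a.e. with a continuous holonomy invariant section.
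\end{proposition}

\begin{proof}
The cocycle $\F\oplus1$ on $\E\oplus\R$ has holonomies $H\oplus1$ and one exponent. If $\sigma$ is invariant, the Dirac masses at the lines $\R(\sigma(x),1)$ define a lift of $\mu$. Let $\{m_x\}$ be its disintegration given by Theorem \ref{ASV}. Dirac masses form a closed set and $\mu$ has full support. Hence every $m_x$ is the Dirac mass at a line $l(x)$, and the line field $l$ is continuous and holonomy invariant.

The set where $l(x)\subset\E_x\oplus0$ is a union of stable leaves and a union of unstable leaves, and it has measure zero. By accessibility it is empty. So $l(x)=\R(\tilde\sigma(x),1)$ for all $x$, and $\tilde\sigma$ is the required section.
\end{proof}

\begin{proposition}\label{holder}
Suppose that $\E$ is a H\"older bundle and the holonomies satisfy \eqref{Hol}. Then every continuous holonomy invariant section $\sigma$ is H\"older on $\M$.
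\end{proposition}

\begin{proof}
We consider paths $p$ with $\ell$ legs and write $H_p$ for the product of the holonomies along $p$. Let $p$ go from $x$ to $z$, and let $r=\dist(x,x')$ be small. By (P) and \eqref{Hol} there is a path $p'$ from $x'$ to a point $z'$ with $\|H_p-H_{p'}\|\le Kr^\kappa$ and $\dist(z,z')\le Kr^\kappa$. Here $K$ and $\kappa>0$ are uniform, and we take $\kappa$ below the H\"older exponent of $\E$. Since $\sigma$ is bounded,
\begin{equation}\label{incr}
\sigma(z')-\sigma(z)=H_p\big(\sigma(x')-\sigma(x)\big)+O(r^\kappa).
\end{equation}

Fix a point $x_*$. The paths starting at $x_*$ form a compact set on which $H_p$ is continuous. So there is $c_0>0$ with $|H_pv|\ge c_0|v|$ for all these paths and all $v\in\E_{x_*}$. Cover this compact set by finitely many closed sets on each of which $H_p$ varies by at most $c_0/2$. The endpoints of all the paths cover $\M$. Hence for one of the closed sets, call it $\Gamma$, the endpoints contain a ball $B(z_0,\rho)$.

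Let $r=\dist(x_*,x')$ be small and $v=\Pi_{x_*}(\sigma(x')-\sigma(x_*))$. Then $\sigma(x')-\sigma(x_*)=v+O(r^\kappa)$. Given $z_j\in B(z_0,\rho)$, choose $p_j\in\Gamma$ ending at $z_j$, and let $z_{j+1}$ be the endpoint of the path $p_j'$ starting at $x'$. Since $\dist(z_j,z_{j+1})\le Kr^\kappa$, we can make $n\ge cr^{-\kappa}$ such steps. Adding the equations \eqref{incr} gives
$$2\max|\sigma|\ \ge\ |\sigma(z_n)-\sigma(z_0)|\ \ge\ n\big(|H_{p_0}v|-\tfrac{c_0}2|v|-Kr^\kappa\big)\ \ge\ n\big(\tfrac{c_0}2|v|-Kr^\kappa\big).$$
Thus $|v|\le Kr^\kappa$, and $\sigma$ is $\kappa$-H\"older at the point $x_*$.

Now let $x,x'$ be any two points at a small distance $r$. Take $p$ from $x$ to $z=x_*$, and $p'$, $z'$ as above. Going back along $p$ and $p'$ we obtain
$$|\sigma(x)-\sigma(x')|\le K|\sigma(x_*)-\sigma(z')|+Kr^\kappa\le Kr^{\kappa^2}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf main}
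A measurable conjugacy preserves the Lyapunov exponents of vectors for $\mu$ \cite[Lemma 4.4]{KSW}. So $\B$ has one exponent, equal to that of $\A$. On the bundle $L(\E,\E')$ of linear maps consider the cocycle
$$\F_x(X)=\B_x\,X\,\A_x^{-1}.$$
We have $\|\F^n_x\|\le\|\B^n_x\|\,\|(\A^n_x)^{-1}\|$ and $\|(\F^n_x)^{-1}\|\le\|(\B^n_x)^{-1}\|\,\|\A^n_x\|$. Hence all exponents of $\F$ for $\mu$ are zero. The maps $X\mapsto H^\B_{x,y}XH^\A_{y,x}$ are holonomies for $\F$, and $C$ is an $\F$-invariant section.

By Proposition \ref{cont} we may assume that $C$ is continuous and that $C(y)=H^\B_{x,y}C(x)H^\A_{y,x}$ for all legs. By accessibility the rank of $C$ is constant, so $C$ is invertible everywhere. This proves (i). Part (ii) follows from the same identity and \eqref{H4}. In (iii) the holonomies of $\F$ satisfy \eqref{Hol}, and Proposition \ref{holder} applies. \qed

\subsection{Proof of Corollary \ref{several}}
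Let $\E=\oplus\,\E^i$ be the Oseledets splitting of $\A$, with increasing exponents, and let $P^i$ be its projections. If $C$ is a measurable conjugacy, then so is $C(\Id+P^i)$. If both are continuous, then so are $P^i$ and $CP^iC^{-1}$. The latter are the Oseledets projections of $\B$.

Conversely, suppose that both splittings are continuous. By (H1) and (H2), stable holonomies preserve forward exponents of vectors. So $H_{x,y}$ maps $\oplus_{j\le i}\E^j_x$ to $\oplus_{j\le i}\E^j_y$ whenever $x$ and $y$ are Oseledets regular. By absolute continuity such pairs are dense among stable legs, so this holds for all stable legs. The induced maps on the quotients, $P^i_yH_{x,y}|_{\E^i_x}$, are then stable holonomies for $\A|_{\E^i}$. Unstable holonomies are obtained from the opposite flag, and the same applies to $\B$. A measurable conjugacy maps $\E^i$ to the corresponding Oseledets bundle of $\B$, and Theorem \ref{main}(i) applies to each of these restrictions. \qed

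\section{Transport of measure and proof of Theorem \ref{LD}}\label{transport}

In Sections \ref{transport} and \ref{proof nobunch} we assume that $f$ has subexponential center.

We call a measure {\em Gibbs} if it is both $u$-Gibbs and $s$-Gibbs. The volume $\mu$ is Gibbs by absolute continuity. Its density is continuous and positive, by Theorem \ref{main} applied to the scalar cocycles $|\det Df|$ and $1$.

The conditional measures of a Gibbs measure $m$ on the plaques of a small foliation box for $W^s$ or $W^u$ are uniformly comparable to the leaf volume \cite[Chapter 11]{BDV}. We use this in the following form.
\begin{itemize}
\item[(G)] Let $X$ and $X'$ be Borel subsets of such a foliation box. If in every plaque the leaf volume of $X'$ is at least $t$ times that of $X$, then $m(X')\ge c\,t\,m(X)$.
\end{itemize}

\subsection{Transport along an orbit}
Let $B^s_r$ and $B^u_r$ be the balls of radius $r$ in $E^s_z$ and $E^u_z$. For an ellipsoid $Q\subset E^c_z$ centered at $0$ we define the box
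$$P(z,r,Q)=\exp_z(B^s_r+B^u_r+Q),\quad\text{and we write }\ tP=P(z,tr,tQ).$$
We fix $\eta=\alpha/5$, so that $(1-\eta)(1+\alpha)>1+2\eta$.

\begin{lemma}\label{orbit}
There are $c,r_0>0$ with the following property. Let $r<r_0$ and $1\le n\le r^{-\eta/2}$. Suppose that the semi-axes of the ellipsoids $Q_j=Df^j_z(Q)$, $0\le j\le n$, lie in $[r^{1+\eta},r^{1-\eta}]$, and set $P_j=P(f^jz,r,Q_j)$. Let $m$ be a Gibbs measure and $Y$ a Borel set of full $m$-measure. Then for every Borel $X\subset P_0$ there is a Borel $\hat X\subset2P_n$ such that
$$\frac{m(\hat X)}{\mu(P_n)}\ \ge\ c\,\frac{m(X)}{\mu(P_0)},$$
and for each $w\in\hat X$ there are $x\in X$ and $x'\in Y$ with
\begin{equation}\label{link}
x'\in W^u_\loc(x)\quad\text{and}\quad w\in W^s_\loc(f^nx'),
\end{equation}
and with $f^jx'\in2P_j$ for $0\le j\le n$. The same holds for $f^{-1}$, with $s$ and $u$ interchanged.
\end{lemma}

\begin{proof}
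We work in the charts $\exp_{f^jz}$, within distance $R=Kr^{1-\eta}$ of the origin. There $f$ equals $Df_{f^jz}+O(R^2)$. Stable and unstable plaques are graphs over $E^s$ and $E^u$ of slope $O(R^\alpha)$, so along a plaque the other two coordinates change by $O(R^{1+\alpha})$. Both errors are $o(r^{1+2\eta})$. Adding such an error to a point of $tP_j$ gives a point of $(t+r^\eta)P_j$.

For $x\in P_0$ let $\Delta_0(x)\subset W^u_\loc(x)$ be the graph over $B^u_r$. It lies in $(1+r^\eta)P_0$. Suppose that $\Delta_j(x)\subset tP_j$ is a piece of an unstable leaf which is a graph over $B^u_r$. Since $Df$ expands $E^u$ uniformly, $f\Delta_j(x)$ contains a graph $\Delta_{j+1}(x)$ over $B^u_r$. Since $Df$ contracts $E^s$ and maps $Q_j$ to $Q_{j+1}$, this graph lies in $(t+r^\eta)P_{j+1}$. As $nr^\eta\le r^{\eta/2}$, we get $\Delta_j(x)\subset\frac32P_j$ for all $j\le n$.

Let $J^*=|\det Df^n_z|_{E^*}|$ for $*=s,c,u$. Then $J^sJ^cJ^u\asymp1$ and $\mu(P_n)\asymp J^c\mu(P_0)$. Since $nR^\alpha\le1$, the stable and unstable Jacobians of $f^n$ are comparable to $J^s$ and $J^u$ at every point whose $j$-th iterate lies in $2P_j$ for all $j\le n$.

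Losing a factor of $2$, we may assume that $X$ is compact. Then so is $X_1=\bigcup_{x\in X}f^{-n}\Delta_n(x)$. In an unstable plaque meeting $X$, the leaf volume of $X$ is at most $Kr^{\dim E^u}$, and that of $X_1$ is at least $cr^{\dim E^u}/J^u$. By (G), $m(X_1)\ge c\,m(X)/J^u$. We replace $X_1$ by a compact subset of $X_1\cap Y$ with at least half of its measure.

For each point of $f^nX_1$, take the part of its local stable leaf which is the graph over $B^s_r$ in the chart at $f^nz$. Let $\hat X\subset2P_n$ be the union of these graphs. Suppose that $x_1,x_2\in X_1$ and that $f^nx_1$, $f^nx_2$ lie in one stable plaque. We claim that $f^jx_1$ and $f^jx_2$ lie in one stable leaf at leaf distance at most $5r$ for all $j\le n$. Indeed, if this holds for $j+1$, then at time $j$ the leaf distance is $O(r)$. So the two points lie on one graph in the chart, and their $E^s$-coordinates differ by at most $4r$.

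By the claim for $j=0$, the set $f^nX_1$ has leaf volume at most $Kr^{\dim E^s}J^s$ in each stable plaque. Now (G) and the invariance of $m$ give
$$m(\hat X)\ \ge\ c\,m(X_1)/J^s\ \ge\ c\,m(X)/(J^sJ^u)\ \ge\ c\,J^c\,m(X).\qedhere$$
\end{proof}

\subsection{Transport along a leg}
Given $Y$ and $n>0$, we say that $w$ is {\em $n$-linked} to $x$ if \eqref{link} holds for some $x'\in Y$. For $n<0$ we interchange $s$ and $u$.

\begin{lemma}\label{leg}
There is $K$ such that for every leg $(x,y)$ and all small $r$ there is an integer $n$, $0<|n|\le K\log(1/r)$, with the following property. Let $m$ and $Y$ be as in Lemma \ref{orbit}, and let $X\subset B(x,r)$ and $Z\subset\M$ be Borel sets. Then there is a Borel set $\hat X\subset B(y,Kr)$ with
$$m(\hat X)\ \ge\ K^{-1}m(X)-Kr^{-D}m(Z),$$
each point of which is $(-n)$-linked to a point outside $Z$ that is $n$-linked to a point of $X$.
\end{lemma}

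\begin{proof}
By symmetry let $y\in W^s_\loc(x)$. Choose $n\asymp\log(1/r)$ so that $\dist(f^nx,f^ny)^\alpha\le r^2$. After multiplying $r$ by a constant we have $X\subset P_0=P(x,r,Q)$, where $Q$ is the ball of radius $r$. Let $P_0'=P(y,K_1r,Q')$, where $Q'$ is the ball of radius $K_1r$ and $K_1$ is a large constant. Since the center is subexponential, for small $r$ both $P_0$ and $P'_0$ generate sequences of boxes $P_j$ and $P_j'$, $0\le j\le n$, as in Lemma \ref{orbit}.

For the $\alpha$-H\"older cocycle $Df|_{E^c}$ the right side of \eqref{tele} decays exponentially. So the operators $(Df^n_y|_{E^c})^{-1}Df^n_x|_{E^c}$ are uniformly bounded. The charts and the splittings at $f^nx$ and $f^ny$ differ by $O(r^2)$. Hence $2P_n\subset P'_n$ if $K_1$ is large enough. The center Jacobians of $f^n$ at $x$ and $y$ are comparable, so $\mu(P_n)\asymp\mu(P_n')\ge r^{2D}$. Also $\mu(P_0)\asymp\mu(P_0')\asymp r^D$.

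Apply Lemma \ref{orbit} to $X\subset P_0$ and remove $Z$ from the result. Then apply the lemma for $f^{-1}$ to the remaining subset of $P_n'$. We obtain $\hat X\subset2P_0'$ with
$$m(\hat X)\ \ge\ c\,\frac{\mu(P_0')}{\mu(P_n')}\Big(c\,\frac{\mu(P_n)}{\mu(P_0)}\,m(X)-m(Z)\Big),$$
which gives the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{LD}}
Let $m$ be a Gibbs measure. Lemma \ref{leg} with $X=B(x,r)$ and $Z=\emptyset$ gives $m(B(x,r))\le Km(B(y,Kr))$ for every leg. Using paths with $\ell$ legs, we get the same for all $x,y\in\M$. Integration in $y$ yields
$$m(B(x,r))\le K\int m(B(y,Kr))\,d\mu(y)=K\int\mu(B(w,Kr))\,dm(w)\le Kr^D.$$
So $m\ll\mu$, and $m=\mu$ by ergodicity.

The set $\mathfrak G^u$ of $u$-Gibbs measures is compact and convex \cite[Chapter 11]{BDV}. We use the following large deviation bound \cite{Do,CYZ}. For each continuous $g$ and $\e>0$, the volume of the set where $n^{-1}S_ng$ is at distance at least $\e$ from the interval $\{\int g\,dm: m\in\mathfrak G^u\}$ decays exponentially in $n$.

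Let $e_n(x)=n^{-1}\sum_{j=0}^{n-1}\delta_{f^jx}$, and let $U^u$ be an open neighborhood of $\mathfrak G^u$ in the space of probability measures. Its complement is compact, so it is covered by finitely many half-spaces strictly separated from $\mathfrak G^u$. Hence $\mu\{x:e_n(x)\notin U^u\}$ decays exponentially.

Now $e_n(x)$ is also the empirical measure of $f^{n-1}x$ under $f^{-1}$, and $\mu$ is invariant. So the same bound holds for any neighborhood $U^s$ of the set $\mathfrak G^s$ of $s$-Gibbs measures. Since $\mathfrak G^u\cap\mathfrak G^s=\{\mu\}$, every neighborhood of $\mu$ contains some $U^u\cap U^s$. This proves the estimate. \qed

\section{Proof of Theorem \ref{nobunch}}\label{proof nobunch}

Let $C$ be a measurable conjugacy. On $L(\E,\E')\oplus L(\E',\E)$ we consider the $\beta$-H\"older cocycle
$$\F_x(X,X')=(\B_xX\A_x^{-1},\ \A_xX'\B_x^{-1}).$$
As in Section \ref{pf main}, all its exponents for $\mu$ are zero. It has the invariant section $\sigma=(C,C^{-1})$, and we set $\varphi=\log|\sigma|$. We will show that $\varphi=O(\log(1/r))$ on most of {\em every} ball of radius $r$, and then compare $\A$ and $\B$ near an arbitrary regular orbit.

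\subsection{Non-uniform holonomies}
Fix $\kappa>0$ with $e^{4\kappa}\nu_0^\beta<1$. By the subadditive ergodic theorem there is $k$ such that the H\"older function
$$g(x)=k^{-1}\log\max\big(\|\F^k_x\|,\|(\F^k_x)^{-1}\|\big)$$
satisfies $\int g\,d\mu<\kappa$. Splitting an orbit into blocks of length $k$ and averaging over the $k$ starting positions, we get $\log\|(\F^n_x)^{\pm1}\|\le S_ng(x)+K$. Define
$$\tau^+(x)=\sup_{n\ge0}\,(S_ng(x)-2\kappa n),\qquad \tau^-(x)=\sup_{n\ge0}\,(S_ng(f^{-n}x)-2\kappa n),$$
and $\tau=\max(\tau^+,\tau^-)$. The inequality $S_ng-2\kappa n>t$ forces $n\ge ct$. So Theorem \ref{LD} gives
\begin{equation}\label{tail}
\mu\{\tau>t\}\le Ke^{-ct}.
\end{equation}

Since $g$ is H\"older, $\tau^+(y)\le\tau^+(x)+K$ for $y\in W^s_\loc(x)$. Thus the right side of \eqref{tele} for $\F$ is at most $Ke^{2\tau^+(x)}(e^{4\kappa}\nu_0^\beta)^n$. So the limits $H_{x,y}=\lim H^n_{x,y}$ exist on all stable leaves where $\tau^+$ is finite, satisfy (H1), and
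\begin{equation}\label{nonunif}
\|H_{x,y}\|,\ \|H_{y,x}\|\le Ke^{2\tau^+(x)}\quad\text{for }y\in W^s_\loc(x).
\end{equation}
The same holds on unstable leaves with $\tau^-$.

\begin{lemma}\label{inv}
There is an $f$-invariant Borel set $Y$ of full measure on which $\tau$ is finite and $\sigma$ is $\F$-invariant, and such that $\sigma(y)=H_{x,y}\sigma(x)$ for every leg with $x,y\in Y$.
\end{lemma}

\begin{proof}
We treat stable legs. Take a measurable partition $\xi$ subordinate to $W^s$, as in \cite{LS}. For a.e. $x$ the atom $\xi(x)$ lies in $W^s_\loc(x)$, contains a leafwise neighborhood of $x$, and satisfies $f\xi(x)\subset\xi(fx)$. The $\sigma$-algebra $\mathfrak B$ of $\xi$-saturated sets is then as in Theorem \ref{Led}. Choose measurably a point $p(x)\in\xi(x)$ which depends only on the atom, and set
$$\G_x=H_{fx,p(fx)}\,\F_x\,H_{p(x),x}=H_{fp(x),p(fx)}\,\F_{p(x)}.$$
By the second expression $\G_x$ is constant on atoms. Using a Borel orthonormal frame at $p(x)$, we view $\G$ as a $\mathfrak B$-measurable matrix function. By the first expression, \eqref{tail}, and \eqref{nonunif}, the functions $\log\|\G^{\pm1}\|$ are integrable and all exponents of $\G$ are zero.

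The section $\tilde\sigma(x)=H_{x,p(x)}\sigma(x)$ is $\G$-invariant. Apply Theorem \ref{Led} to $\G\oplus1$ and the Dirac masses at the lines $\R(\tilde\sigma(x),1)$. It shows that $\tilde\sigma$ is constant on atoms, after removing an invariant null set. So outside this set $\sigma(y)=H_{x,y}\sigma(x)$ whenever $y\in\xi(x)$.

For a.e. $x$ there is $\delta>0$ such that $\xi(f^nx)$ contains the leafwise $\delta$-ball around $f^nx$ for infinitely many $n>0$. Hence each $y\in W^s(x)$ satisfies $f^ny\in\xi(f^nx)$ for some $n$. The lemma now follows from (H1).
\end{proof}

Let $x,w\in Y$, and let $w$ be $n$-linked to $x$ through $x'\in Y$. Lemma \ref{inv} and \eqref{nonunif} give
\begin{equation}\label{ends}
|\varphi(x')-\varphi(x)|\le2\tau(x)+K\quad\text{and}\quad|\varphi(f^nx')-\varphi(w)|\le2\tau(w)+K.
\end{equation}
Since $|\varphi\circ f-\varphi|\le K$ on $Y$, it follows that
\begin{equation}\label{cost}
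|\varphi(w)-\varphi(x)|\le K\big(|n|+\tau(x)+\tau(w)\big).
\end{equation}

\subsection{The size of the conjugacy on small balls}

\begin{proposition}\label{balls}
There is $b>0$ such that the sets
$$\Omega_r=(\M\setminus Y)\cup\{\max(\varphi,\tau)>b\log(1/r)\}$$
satisfy $\ \sup_{x\in\M}\,\mu(\Omega_r\cap B(x,r))=o(r^D)\,$ as $r\to0$.
\end{proposition}

\begin{proof}
Write $T=\log(1/r)$. By \eqref{tail} there is $K_1$ such that $Z=(\M\setminus Y)\cup\{\tau>K_1T\}$ has measure at most $r^{2D+1}$ for small $r$. Let $(x,y)$ be a leg and $t\in\R$. Apply Lemma \ref{leg} with $m=\mu$ to
$$X=\big(B(x,r)\cap\{\varphi>t+K_2T\}\big)\setminus Z.$$
If the constant $K_2$ is large enough, two applications of \eqref{cost} show that $\varphi>t$ on $\hat X\setminus Z$. Therefore
$$\mu\big(B(x,r)\cap\{\varphi>t+K_2T\}\big)\le K\mu\big(B(y,Kr)\cap\{\varphi>t\}\big)+Kr^{D+1}.$$
Iterating along a path with $\ell$ legs, we obtain this for all $x,y\in\M$, with $\ell K_2$ in place of $K_2$. Take $t=T$ and integrate in $y$. This gives
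$$\mu\big(B(x,r)\cap\{\varphi>(1+\ell K_2)T\}\big)\le Kr^D\big(\mu\{\varphi>T\}+r\big)=o(r^D),$$
since $\varphi$ is finite a.e. So we can take $b=\max(K_1,1+\ell K_2)$.
\end{proof}

\subsection{Growth near a regular orbit}
The next lemma is in the spirit of the shadowing estimates in \cite{K}.

\begin{lemma}\label{tube}
Let $\G$ be a $\beta$-H\"older cocycle and $\omega$ an ergodic invariant measure. For $\omega$-a.e. $z$ and every $\e>0$,
$$n^{-1}\log\|\G^n_x\|\to\lambda_+(\G,\omega)\quad\text{as }n\to\infty,$$
uniformly over the points $x$ with $\dist(f^jx,f^jz)\le e^{-\e n}$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_+(\G,\omega)$ and $0<\delta<\beta\e/4$. For $\omega$-a.e. $z$ we have $\|\G^n_z\|=e^{\lambda n+o(n)}$. Since the constants in the Oseledets theorem are tempered, for large $n$ we also have
$$\|\G^{j-i}_{f^iz}\|\le e^{\lambda(j-i)+\delta n}\quad\text{for all }0\le i\le j\le n.$$
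Write $\G_{f^jx}=\G_{f^jz}+R_j$, where $\|R_j\|\le Ke^{-\beta\e n}$, and expand the product $\G^n_x$. There are at most $n^k$ terms with exactly $k$ factors $R_j$. Hence for large $n$
$$\|\G^n_x-\G^n_z\|\le\sum_{k=1}^nn^k\,e^{\lambda(n-k)+(k+1)\delta n}\,(Ke^{-\beta\e n})^k\le e^{(\lambda+3\delta-\beta\e)n}.$$
This is exponentially smaller than $\|\G^n_z\|$.
\end{proof}

\subsection{Proof of part (i)}
Let $\omega$ be ergodic, and let $z$ satisfy Lemma \ref{tube} for all exterior powers of $\A$ and $\B$. Fix $\e>0$. For large $n$ put $r=e^{-2\e n}$ and let $Q\subset E^c_z$ be the ball of radius $r$. Since the center is subexponential, the hypotheses of Lemma \ref{orbit} hold.

All semi-axes of the boxes $P_j$ are much larger than $r^2$. So $2P_j$ can be covered by balls of radius $r^2$ which lie in $3P_j$ and have bounded overlap. Proposition \ref{balls} then gives, for $\Omega=\Omega_{r^2}$,
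$$\mu(\Omega\cap2P_j)/\mu(P_j)\to0\quad\text{as }n\to\infty,\ \text{ for $j=0$ and $j=n$}.$$
Apply Lemma \ref{orbit} to $X=P_0\setminus\Omega$. Then $\mu(\hat X)\ge c\,\mu(P_n)$, so for large $n$ there is $w\in\hat X\setminus\Omega$. Let $x\in X$ and $x'\in Y$ be the corresponding points. By \eqref{ends},
$$\varphi(x'),\ \varphi(f^nx')\ \le\ 3b\log(1/r^2)+K\ =\ 12b\e n+K.$$
Also $\dist(f^jx',f^jz)\le Kr^{1-\eta}\le e^{-\e n}$ for $0\le j\le n$.

Since $\B^n_{x'}=C(f^nx')\A^n_{x'}C(x')^{-1}$, for each $k$ we get
$$\big|\log\|\wedge^k\B^n_{x'}\|-\log\|\wedge^k\A^n_{x'}\|\,\big|\le k\,(24b\e n+K).$$
By Lemma \ref{tube}, $|\lambda_+(\wedge^k\B,\omega)-\lambda_+(\wedge^k\A,\omega)|\le24kb\e$. The constant $b$ does not depend on $\e$, so these two numbers are equal. They are the sums of the $k$ largest exponents of $\B$ and $\A$, and (i) follows.

\subsection{Proof of part (ii)}
The functions
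$$a_n(x)=\log\big(\|\B^n_x\|\,\|(\B^n_x)^{-1}\|\,(\nu^n_x)^\beta\big)$$
are continuous and form a subadditive sequence. For an ergodic $\omega$, the a.e. limit of $a_n/n$ is
$$\lambda_+(\B,\omega)-\lambda_-(\B,\omega)+\beta\int\log\nu\,d\omega.$$
By (i) it equals the same quantity for $\A$, which is at most $\log\theta<0$. For a continuous subadditive sequence, $\lim n^{-1}\max a_n$ is the supremum of these limits over the ergodic measures \cite{Sc}. Hence $e^{a_n}$ tends to zero exponentially and uniformly. The same argument applies to $f^{-1}$. So $\B$ is fiber bunched, and Theorem \ref{main}(iii) completes the proof. \qed

\section{Proof of Proposition \ref{examples}}\label{ex}

Let $f$ be the automorphism of $\T^2$ given by $L=\left[\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right]$. It has five fixed points and eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. We write $U(w)=\left[\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right]$.

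\subsection{Example (i)}
Take fixed points $p\ne q$ and a point $z\in W^u(p)\cap W^s(q)$, and let $z_n=f^nz$. The sets $\{p\}\cup\{z_n:n<0\}$ and $\{q\}\cup\{z_n:n\ge0\}$ are compact and disjoint. Fix $\kappa>\Lambda^{2k}$ and a small $\rho>0$. Choose a smooth function $a>0$ with $\int\log a\,d\mu=0$ which equals $\kappa$ on the $\rho$-neighborhood of the first set and $\kappa^{-1}$ on the $\rho$-neighborhood of the second.

Let $\chi:\R^2\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $\{|v|<\rho\}$. The series
$$w(x)=\sum_{n\in\Z}\kappa^{-|n|}\,\chi(x-z_n)\log|L^{-n}(x-z_n)|$$
converges in $L^1$. Its terms are bounded above by summable constants, and the term with $n=0$ tends to $-\infty$ at $z$. So $w$ is not essentially bounded. Since $a(z_n)\kappa^{-|n|}=\kappa^{-|n+1|}$, the function $h=w\circ f-aw$ equals
$$h(x)=\sum_{n\in\Z}\kappa^{-|n+1|}\,\big[\chi(L(x-z_n))-\chi(x-z_n)\big]\log|L^{-n}(x-z_n)|.$$
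The bracket is supported in a fixed annulus around $z_n$. There the logarithm has $C^k$ norm $O(\Lambda^{2k|n|})$. Thus $h$ is $C^k$.

The function $C=U(w)$ conjugates $\A=\diag(a,1)$ to $\B=\left[\begin{smallmatrix}a&h\\0&1\end{smallmatrix}\right]$, and all their exponents for $\mu$ are zero. Any other measurable conjugacy is $CV$, where $V$ conjugates $\A$ to itself. The diagonal entries of $V$ are invariant and hence constant. An off-diagonal entry $e$ satisfies $e\circ f=a^{\pm1}e$. If $e\neq0$, then $\log a$ is a measurable, and so a continuous, coboundary. This contradicts $a(p)\ne1$. So $V$ is constant, and every measurable conjugacy is unbounded.

\subsection{Example (ii)}
The idea is taken from Serre's construction of a rank two bundle with a section that vanishes at one point. Near the fixed point $0$ use coordinates in which $f(u,s)=(\Lambda u,\Lambda^{-1}s)$. Choose a $C^k$ map $v:\T^2\to\R^2$ which vanishes only at $0$ and equals $(|u|^{k+1},|s|^{k+1+\e})$ near $0$. One can obtain it by interpolating with the constant vector $(1,1)$. Then near $0$
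$$v(fx)=B_0\,v(x),\quad\text{where }\ B_0=\diag(\Lambda^{k+1},\Lambda^{-k-1-\e}).$$

For $x\ne0$ let $P(x)\in SL(2,\R)$ have columns $v$ and $(-v_2,v_1)/|v|^2$. In a punctured neighborhood of $0$,
$$P(fx)^{-1}B_0\,P(x)=\begin{bmatrix}1&h(x)\\0&\Lambda^{-\e}\end{bmatrix},$$
where $h$ is $C^k$ and bounded by a negative power of $|x|$. Using a cut-off, extend the germ of $h$ to a $C^k$ function on $\T^2\setminus\{0\}$. Define
$$\B_x=P(fx)\begin{bmatrix}1&h(x)\\0&\Lambda^{-\e}\end{bmatrix}P(x)^{-1}\quad\text{for }x\neq0,\qquad\B_0=B_0.$$
This cocycle equals $B_0$ near $0$, so it is $C^k$ on $\T^2$.

Since $\log^+|h|$ is integrable, $w=-\sum_{n\ge0}\Lambda^{-\e n}\,h\circ f^n$ converges a.e., and $w+h=\Lambda^{-\e}\,w\circ f$. Hence $C=P\,U(w)$ is a measurable conjugacy between $\diag(1,\Lambda^{-\e})$ and $\B$. At the fixed point $0$ the two cocycles have different exponents. \qed

\end{document}
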